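\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem*{thm2}{Theorem}
\newtheorem*{coro2}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Mu}{\boldsymbol{\mu}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Invb}{\overline{\mathrm{Inv}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Cohomological invariants of $\PGL_n$\\ and products of symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed base field, we determine in every degree the
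restrictions of the cohomological invariants of $\PGL_n$ to tensor products of
symbol algebras, or equivalently to finite abelian subgroups. They are generated
by the constants, the Brauer class and, when $4$ divides $n$, one invariant of
degree $4$. In particular the subgroup $(\Z/p)^{2r}$ of $\PGL_{p^r}$ is detected
by an invariant of degree $2r$ only if $r=1$ or $p^r=4$. This answers a question
of Reichstein and Youssin on that subgroup.

We solve the same problem for algebras of any given odd exponent.
\end{abstract}

\section{Introduction}

{\em Throughout, $k$ is an algebraically closed field, $p\ne \mathrm{char}(k)$ is
a prime, and ``field'' means ``extension of $k$''. We fix a generator of
$\Z_p(1)$ and ignore Tate twists. We put $C=\Q_p/\Z_p$ and write $H^d(K)$ for
$H^d(\Gal(K_s/K),C)$. Thus $H^2(K)$ is the $p$-primary part of the Brauer group.
The integers $n$ and $m$ are powers of $p$ with $1<m\le n$. (For other values of
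$n$, see remark \ref{rmk:general}.)}

\subsection{Invariants of simple algebras}

Let $\Alg_{n,m}(K)$ be the set of isomorphism classes of central simple
$K$-algebras of degree $n$ and exponent dividing $m$. We identify it with the set
of $\alpha\in H^2(K)$ such that $m\alpha=0$ and $\mathrm{ind}(\alpha)$ divides
$n$. A {\em cohomological invariant} of degree $d$ is a natural transformation
$$u:\Alg_{n,m}(-)\to H^d(-).$$
These form a group $\Inv^d(\Alg_{n,m})$. For $m=n$ the functor is
$H^1(-,\PGL_n)$, and we write $\Inv^d(\PGL_n)$.

The first few of these groups are known:
\begin{equation}\label{eq:low}
\Inv^1(\PGL_n)=0,\qquad \Inv^2(\PGL_n)=\Z/n,\qquad \Inv^3(\PGL_n)=0.
\end{equation}
The middle one is generated by the Brauer class. See \cite[\S31]{boi} and
\cite{blinstein} for degrees $1$ and $2$, and Merkurjev \cite{merkurjev3} for
degree $3$.

In higher degrees, the published results concern small values of $n$ or $m$.
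The case $n=p$ is treated in \cite[\S6]{garibaldi}, and the mod $2$ invariants
for $m=2$, $n\le 8$ in \cite{baekmerkurjev}. Rost, Serre and Tignol \cite{rst}
extracted from the trace form an invariant of $\PGL_4$ of degree $4$. There are
also the divided powers $\gamma_j$ of the Brauer class \cite{kahn,vial}, which
have degree $2j$.

\subsection{A question of Reichstein and Youssin}

For $x\in K^\times$ let $(x)\in H^1(K,\Z_p)$ be its Kummer class. The symbol
algebra $(x,y)_a$ of degree $a$ has class $\frac1a(x)(y)\in H^2(K)$. We call
{\em type} a sequence $(a_1,\dots,a_N)$ of divisors of $m$ whose product divides
$n$. A {\em product of symbols} is an element of $\Alg_{n,m}(K)$ of the form
$$\frac1{a_1}(x_1)(y_1)+\dots+\frac1{a_N}(x_N)(y_N)$$
for some type $(a_1,\dots,a_N)$. In other words it is a matrix algebra over
$\bigotimes_i(x_i,y_i)_{a_i}$. For $m=n$ these are exactly the torsors which
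come from finite abelian $p$-subgroups of $\PGL_n$.

Restriction to such subgroups is the standard way of computing invariants. For
instance, it gives the whole answer for the orthogonal groups
\cite{gms,guillot}. Abelian subgroups also give lower bounds for the essential
dimension. Reichstein and Youssin \cite{ry} obtained the bound $2r$ for
$\PGL_{p^r}$ from the subgroup $(\Z/p)^{2r}$ whose torsors are the products of
$r$ symbols of degree $p$. They asked whether this subgroup is accounted for by a
cohomological invariant of degree $2r$. The problem appears again in
\cite[\S6]{garibaldi}.

Concretely, one wants to know whether the rule
$$(x_1,y_1)_p\otimes\dots\otimes(x_r,y_r)_p\ \longmapsto\
(x_1)(y_1)\cdots(x_r)(y_r)\in H^{2r}(K,\Z/p)$$
extends to all algebras of degree $p^r$. It does for $r=1$, and for $p^r=4$ by
\cite{rst}.

\subsection{Results}

Let $\Inv_0\subset\Inv$ consist of the invariants which vanish on all products of
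symbols, and put $\Invb=\Inv/\Inv_0$. Our main result (theorems \ref{thm:odd} and
\ref{thm:two} below) computes this quotient.

\begin{thm2}
Let $d>0$.
\begin{enumerate}
\item For every $p$ and every $n$,
$$\Invb^d(\PGL_n)=\begin{cases}
\Z/n & \text{if } d=2,\\
\Z/2 & \text{if } d=4 \text{ and } 4\mid n,\\
0 & \text{otherwise.}\end{cases}$$
The generators are the Brauer class and an invariant $f_4$ obtained from the
trace form.
\item Let $p$ be odd. Then $\Invb^d(\Alg_{n,m})=0$ unless $d=2j$ and $m^{j-1}<n$.
In that case it is cyclic of order $\min(m,n/m^{j-1})$, generated by $\gamma_j$.
\end{enumerate}
\end{thm2}

So, however large $n$ may be, an invariant of $\PGL_n$ of degree greater than $4$
vanishes on every product of symbols. Here is the consequence for the question
above (corollary \ref{coro:ry}).

\begin{coro2}
There is an invariant $H^1(-,\PGL_{p^r})\to H^{2r}(-,\Z/p)$ with nonzero
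restriction to $(\Z/p)^{2r}$ if and only if $r=1$ or $p^r=4$.
\end{coro2}

We do not determine $\Inv_0$, so the theorem stops short of a full computation of
$\Inv(\PGL_n)$. In particular we do not exclude nonzero invariants of degree $2r$
which vanish on all abelian subgroups. Proving that $\Inv_0=0$ would include
proving that the centre of the generic division algebra has no unramified
cohomology in positive degrees.

\subsection{The method}

The abelian subgroups alone do not reveal any obstruction. We use non-abelian
subgroups of the form $M\rtimes Q$, whose torsors are the crossed products with
abelian Galois group $Q$.

An invariant of $\PGL_n$ of any degree yields, by taking enough residues, an
invariant of $M\rtimes Q$ of degree $2$ or $3$. In those degrees the Bloch--Ogus
spectral sequence shows that invariants come from group cohomology. This forces
them to be polynomial functions, of degree at most $1$ or $2$, of the Brauer
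class of the crossed product. Now a single field $L/K$ with group $Q$ splits
products of symbols of several different types. The polynomial condition
therefore links the values of the original invariant on these types, and the
resulting relations are sufficient.

The two tools, a K\"unneth formula and the Bloch--Ogus spectral sequence for
classifying spaces, are taken from \cite[\S2.2, \S5]{guillot}. Twisting a crossed
product by generic cyclic algebras and then taking residues is a device used by
Merkurjev for essential dimension \cite{merkurjevp2}. It goes back to the generic
abelian crossed products of Amitsur and Saltman \cite{amitsursaltman}.

\subsection{Organization of the paper}

Section \ref{sec:finite} is about invariants of finite groups. In section
\ref{sec:symbols} we attach numerical coefficients to an invariant of
$\Alg_{n,m}$ and prove the basic relation between them. Sections \ref{sec:odd}
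and \ref{sec:two} treat odd primes and the prime $2$. We return to abelian
subgroups in section \ref{sec:abelian}.

\smallskip
\noindent{\em Notations \& Conventions.} For a smooth variety $X$, the group of
classes in the cohomology of its function field which are unramified at all
divisors of $X$ is written $A^0(X,H^*)$. For a set $I$ of indices, $(t_I)$ is the
product of the classes $(t_i)$, $i\in I$, in increasing order. Kummer classes
anticommute, and $(x)(x)=0$ because $-1\in k$. We use two standard facts, valid
over any base field $K$ (see \cite[Part I, \S\S9, 11, 12]{gms} and
\cite[\S2, \S6]{guillot}).
\begin{itemize}
\item[(R)] The value of an invariant on the generic fibre of a torsor over a
smooth variety $X$ lies in $A^0(X,H^*)$. An invariant is determined by its value
on a versal torsor (Rost).
\item[(T)] Every element of $A^0((\Gm^N)_K,H^*)$ can be written uniquely as
$\sum_I v_I\,(t_I)$ with $v_I\in H^*(K)$, where $t_1,\dots,t_N$ are the
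coordinates.
\end{itemize}

\section{Invariants of finite groups}\label{sec:finite}

In this section $\Gamma$ is a finite $p$-group. A $\Gamma$-torsor over $K$ is
given by a continuous homomorphism $\Gal(K_s/K)\to\Gamma$, up to conjugation.

\subsection{The K\"unneth formula}

The following is a form of \cite[Part I, 16.5]{gms} and \cite[\S2.2]{guillot}.

\begin{lem}\label{lem:kunneth}
Let $a_1,\dots,a_N$ be powers of $p$, and let $u$ be an invariant of degree $d$
of $\Gamma\times\Mu_{a_1}\times\dots\times\Mu_{a_N}$. There are unique invariants
$v_I\in\Inv^{d-|I|}(\Gamma)$ such that
$$u(T,t_1,\dots,t_N)=\sum_I v_I(T)\,(t_I)$$
for all fields $K$, all $T\in H^1(K,\Gamma)$ and all $t_i\in K^\times$.
\end{lem}

\begin{proof}
Fix $K$ and $T$. When the $t_i$ are independent variables over $K$, the formula
holds for unique classes $v_I(T)\in H^*(K)$, by (R) and (T). Replace $t_i$ by
$t_iw^{a_i}$, with $w$ a further variable. The left hand side is unchanged, so
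$a_iv_I(T)=0$ for $i\in I$.

Both sides of the formula are thus invariants of $\prod\Mu_{a_i}$ over $K$. They
agree on a versal torsor, so they are equal. Finally $v_I(T)$ is natural in
$(K,T)$ by uniqueness.
\end{proof}

\subsection{Degrees two and three}

The next lemma is known; see \cite[\S4]{peyre} for degree $3$. It is our reason
for using the divisible coefficient group $C$.

\begin{lem}\label{lem:low}
For $\ell=2$ and $\ell=3$, the natural map
$H^\ell(\Gamma,C)\to\Inv^\ell(\Gamma)$ is surjective.
\end{lem}

\begin{proof}
Let $X=U/\Gamma$, where $U$ is an open subset of a representation on which
$\Gamma$ acts freely, with complement of large codimension. Then
$H^\ell_{\mathrm{et}}(X,C)=H^\ell(\Gamma,C)$, and
$\Inv^\ell(\Gamma)\subset A^0(X,H^\ell)$ by (R).

In the Bloch--Ogus spectral sequence of $X$ \cite{blochogus} we have
$E_2^{0,\ell}=A^0(X,H^\ell)$, and $E_2^{a,b}=0$ for $a>b$. For $\ell\le3$, the
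only differential leaving $E^{0,\ell}$ which might be nonzero is therefore
$$E_2^{0,3}\to E_2^{2,2}=CH^2(X)\otimes C.$$
But $CH^2(X)$ is killed by $|\Gamma|$, since $CH^2(U)=0$, and $C$ is divisible.
So the target vanishes.
\end{proof}

\subsection{Semi-direct products}

Let now $\Gamma=M\rtimes Q$ with $M$ abelian. A homomorphism
$\Gal(K_s/K)\to\Gamma$ is a pair $(z,\rho)$, where $\rho$ is a homomorphism to
$Q$, and $z$ is a $1$-cocycle with values in $M$ for the action given by $\rho$.
For fixed $\rho$ the cocycles form a group, and we may study an invariant as a
function on this group. We do so by means of the cross-effects of Eilenberg and
Mac Lane.

\begin{prop}\label{prop:cross}
Let $\ell=2$ or $3$. Let $v\in\Inv^\ell(M\rtimes Q)$ be an invariant such that
$v(z,\rho)=0$ whenever $\rho$ is trivial. Then for any $K$, any $\rho$ and any
cocycles $z_1,\dots,z_\ell$,
$$\sum_{I\subset\{1,\dots,\ell\}}(-1)^{|I|}\,v\Big(\sum_{i\in I}z_i,\ \rho\Big)=0.$$
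\end{prop}

\begin{proof}
By lemma \ref{lem:low}, $v$ comes from a class $c\in H^\ell(\Gamma,C)$.

\smallskip
\noindent{\em Step 1.} We claim that $f^*c=0$ for every homomorphism
$f:\Z^\ell\to M$. Indeed $f$ extends to $\Z_p^\ell$, and $f^*c$ is an element
$\lambda$ of $H^\ell(\Z_p^\ell,C)=H^\ell(\Z^\ell,C)=C$. Take
$K=k(t_1,\dots,t_\ell)$, and compose $f$ with the homomorphism
$\Gal(K_s/K)\to\Z_p^\ell$ defined by the Kummer classes $(t_i)$. We obtain a
torsor with trivial $\rho$, on which $v$ takes the value
$\lambda\,(t_1)\cdots(t_\ell)$. Hence $\lambda=0$, by (T).

\smallskip
\noindent{\em Step 2.} Let $\Gamma_\ell=M^\ell\rtimes Q$. Define
$\pi_I:\Gamma_\ell\to\Gamma$ by
$\pi_I(m_1,\dots,m_\ell;q)=(\sum_{i\in I}m_i;q)$, and put
$$\Delta=\sum_I(-1)^{\ell-|I|}\pi_I^*c\ \in H^\ell(\Gamma_\ell,C).$$
The sum in the proposition is, up to sign, the pullback of $\Delta$ along
$(z_1,\dots,z_\ell;\rho)$. So it suffices to show that $\Delta=0$.

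Let $\epsilon_i$ be the endomorphism of $\Gamma_\ell$ which replaces $m_i$ by
$0$. The $\epsilon_i$ are commuting idempotents inducing the identity on $Q$.
Hence $P=\prod_i(1-\epsilon_i^*)$ is a projector on the Hochschild--Serre
spectral sequence of $M^\ell\to\Gamma_\ell\to Q$. Its image is a spectral sequence
$$H^a\big(Q,\,PH^b(M^\ell,C)\big)\Rightarrow PH^{a+b}(\Gamma_\ell,C).$$
Note that $\Delta=P\pi_{\{1,\dots,\ell\}}^*c$ lies in the abutment.

The group $PH^b(M^\ell,C)$ is the reduced cohomology of the smash product of
$\ell$ copies of the topological classifying space $BM$. By the K\"unneth
formula it vanishes for $b<\ell$, and equals $\Hom(M^{\otimes\ell},C)$ for
$b=\ell$. Restriction to $M^\ell$ therefore gives an injection
$$PH^\ell(\Gamma_\ell,C)\to\Hom(M^{\otimes\ell},C).$$

The value of a class on $m_1\otimes\dots\otimes m_\ell$ is its pullback along the
map $g:\Z^\ell\to M^\ell$ which sends the $i$-th basis vector to $m_i$ in the
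$i$-th factor. Each $\pi_I\circ g$ takes its values in $M$, so $g^*\Delta=0$ by
step 1. Thus $\Delta=0$.
\end{proof}

\section{Products of symbols}\label{sec:symbols}

\subsection{The coefficients of an invariant}

\begin{lem}\label{lem:coeff}
Let $u\in\Inv^d(\Alg_{n,m})$ with $d>0$. If $d$ is odd, then $u\in\Inv_0$. If
$d=2j$, there is a unique symmetric function $c_u$, from types of length $j$ to
$C$, such that
$$u\Big(\sum_{i=1}^N\frac1{a_i}(x_i)(y_i)\Big)=
\sum_{|J|=j}c_u\big((a_i)_{i\in J}\big)\prod_{i\in J}(x_i)(y_i)$$
for every product of symbols. Moreover:
\begin{enumerate}
\item[(a)] $c_u(1,a_2,\dots,a_j)=0$;
\item[(b)] $c_u(a_1,a_2,\dots,a_j)=p\,c_u(pa_1,a_2,\dots,a_j)$ whenever
$(pa_1,a_2,\dots,a_j)$ is a type.
\end{enumerate}
In particular $c_u(a_1,\dots,a_j)$ is killed by each $a_i$.
\end{lem}

\begin{proof}
Fix the type and apply lemma \ref{lem:kunneth} with $\Gamma$ trivial. Since
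$H^*(k)$ is $C$ in degree $0$, the left hand side is a fixed combination, with
coefficients in $C$, of monomials of degree $d$ in the classes $(x_i)$ and
$(y_i)$.

The coefficient of a monomial is found by setting to $1$ the variables which do
not occur in it, and leaving the others independent. Suppose that exactly one of
$x_i,y_i$ occurs. The resulting algebra does not depend on that variable, so the
coefficient is $0$. The remaining monomials are the
$\prod_{i\in J}(x_i)(y_i)$, and the coefficient of such a monomial depends only
on $(a_i)_{i\in J}$. It is symmetric because the classes $(x_i)(y_i)$ commute.

If $a_1=1$ the algebra does not depend on $x_1$, which gives (a). For (b), use
$\frac1{a_1}(x_1)(y_1)=\frac1{pa_1}(x_1^p)(y_1)$.
\end{proof}

Thus $u\in\Inv_0$ if and only if $c_u=0$. The problem is to decide which functions
occur as $c_u$.

\subsection{The basic relation}

For the rest of this section we fix an invariant $u$ of degree $2j$ and a type
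$(a_1,\dots,a_j)$. We take independent variables $x_i,y_i$ and put
$$F=k(x_1,y_1,\dots,x_j,y_j),\qquad
\alpha=\sum_{i=1}^j\frac1{a_i}(x_i)(y_i),\qquad
\Omega=\prod_{i=1}^j(x_i)(y_i).$$
So $u(\alpha)=c_u(a_1,\dots,a_j)\,\Omega$. For $\ell\le j$, let $B_\ell$ be the
group of classes
$$\sum_{s<t\le\ell}\theta_{st}\,(x_s)(x_t),\qquad
\theta_{st}\in C,\quad m\theta_{st}=a_sa_t\theta_{st}=0.$$

\begin{prop}\label{prop:basic}
Let $\ell=2$ or $3$, with $\ell\le j$. Then $\alpha+B_\ell\subset\Alg_{n,m}(F)$.
Let $\beta_1,\dots,\beta_\ell\in B_\ell$, and suppose that for each
$I\subset\{1,\dots,\ell\}$ we have
$$u\Big(\alpha+\sum_{i\in I}\beta_i\Big)=\varphi_I\,\Omega$$
for some $\varphi_I\in C$. Then $\sum_I(-1)^{|I|}\varphi_I=0$.
\end{prop}

\begin{proof}
\noindent{\em Step 1.} We view $\Z/a$ as the subgroup $\frac1a\Z/\Z$ of $C$. Let
$Q=\Z/a_1\times\dots\times\Z/a_\ell$. It acts by translations on the group
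$\mathrm{Map}(Q,\Z/m)$. Let $M$ be the quotient of that group by the constant maps:
\begin{equation}\label{eq:M}
0\to\Z/m\to\mathrm{Map}(Q,\Z/m)\to M\to0.
\end{equation}
Put $\Gamma=M\rtimes Q$. The projection $\Gamma\to M$ is a $1$-cocycle, whose
coboundary in (\ref{eq:M}) is a class in $H^2(\Gamma,\Z/m)$. This class defines
an invariant $\beta\in\Inv^2(\Gamma)$. On a torsor $T=(z,\rho)$ over $K$, the
value $\beta(T)$ is the coboundary of $z$, so it is additive in $z$.

Let $L/K$ be the extension cut out by $\rho$. Its degree divides
$a_1\cdots a_\ell$. Since (\ref{eq:M}) splits as a sequence of abelian groups, $L$
splits $\beta(T)$.

Conversely, suppose that $\rho$ is surjective. Shapiro's lemma turns the
cohomology sequence of (\ref{eq:M}) into
$$H^1(K,M)\to H^2(K,\Z/m)\xrightarrow{\ \mathrm{res}\ }H^2(L,\Z/m).$$
So every Brauer class which is killed by $m$ and split by $L$ is equal to
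$\beta(z,\rho)$ for some $z$.

\smallskip
\noindent{\em Step 2.} Let $\chi_1,\dots,\chi_\ell\in H^1(K)$ be the components of
$\rho$. Given $T$ and elements $\eta_1,\dots,\eta_j,\xi_{\ell+1},\dots,\xi_j$ of
$K^\times$, consider the class
\begin{equation}\label{eq:twist}
\beta(T)+\sum_{s\le\ell}\chi_s\cdot(\eta_s)+\sum_{i>\ell}\frac1{a_i}(\xi_i)(\eta_i).
\end{equation}
It is killed by $m$. The first two terms are split by $L$, so its index divides
$a_1\cdots a_j$. It therefore belongs to $\Alg_{n,m}(K)$.

Applying $u$ to (\ref{eq:twist}), we obtain an invariant of the group
$$\Gamma\times\prod_{s\le\ell}\Mu_{a_s}\times\prod_{i>\ell}\Mu_{a_i}^2.$$
Expand it by lemma \ref{lem:kunneth}, and let $v$ be the coefficient of the
product of all the $2j-\ell$ Kummer classes. Then $v\in\Inv^\ell(\Gamma)$. When
$\rho$ is trivial, the class (\ref{eq:twist}) does not depend on $\eta_1$, and so
$v(T)=0$. Proposition \ref{prop:cross} thus applies to $v$.

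\smallskip
\noindent{\em Step 3.} Take $K=k(x_1,\dots,x_\ell)$ and
$\chi_s=\frac1{a_s}(x_s)$. Then $\rho$ is surjective, and $L$ is generated by the
roots $x_s^{1/a_s}$. Over $L$ the class $(x_s)(x_t)$ is divisible by $a_sa_t$, so
$L$ splits every element of $B_\ell$. By step 1, each element of $B_\ell$ is of
the form $\beta(z,\rho)$.

Extend scalars to $F$ and put $\xi_i=x_i$, $\eta_i=y_i$. The class
(\ref{eq:twist}) becomes $\alpha+\beta(z,\rho)$. This proves the first assertion.

Now choose cocycles $z_i$ over $K$ with $\beta(z_i,\rho)=\beta_i$. The hypothesis
and (T) give
$$v\Big(\sum_{i\in I}z_i,\ \rho\Big)=\pm\varphi_I\,(x_1)\cdots(x_\ell),$$
with a sign which is independent of $I$. We conclude by proposition
\ref{prop:cross} and (T).
\end{proof}

\subsection{Changing the type}

Adding an element of $B_2$ to $\alpha$ produces a product of symbols of another
type.

\begin{lem}\label{lem:square}
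Let $j\ge2$, and write $a=a_1$, $b=a_2$. Let $\theta\in C$ have order $e$, where
$\max(a,b)\le e\le\min(m,ab)$. Then
$$u\big(\alpha+\theta\,(x_1)(x_2)\big)=c_u(e,\,ab/e,\,a_3,\dots,a_j)\,\Omega.$$
\end{lem}

\begin{proof}
Write $\theta=w/e$ with $w$ an integer prime to $p$, and choose an integer $w'$
with $ww'\equiv1 \pmod n$. Put
$$\xi_1=x_1^{w}y_2^{-e/b},\qquad \eta_1=x_2\,y_1^{w'e/a},\qquad
\xi_2=y_2^{w'},\qquad \eta_2=y_1.$$
Expanding, we find
$$\frac1e(\xi_1)(\eta_1)+\frac e{ab}(\xi_2)(\eta_2)
=\theta\,(x_1)(x_2)+\frac1a(x_1)(y_1)+\frac1b(x_2)(y_2),$$
the two terms in $(y_2)(y_1)$ cancelling each other. So
$\alpha+\theta(x_1)(x_2)$ is a product of symbols of type
$(e,ab/e,a_3,\dots,a_j)$. Moreover
$$(\xi_1)(\eta_1)(\xi_2)(\eta_2)=ww'\,(x_1)(y_1)(x_2)(y_2).$$
The result follows from lemma \ref{lem:coeff}, since $c_u$ is killed by $n$.
\end{proof}

\begin{ex}
Take $n=m=p^2$ and the type $(p,p)$. For $w\in\Z/p^2$, write
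$u(\alpha+\frac w{p^2}(x_1)(x_2))=\varphi(w)\,\Omega$. If $w$ is prime to $p$, the
algebra is a single symbol of degree $p^2$, and $\varphi(w)=0$. If $p$ divides
$w$, then $\varphi(w)=c_u(p,p)$. Proposition \ref{prop:basic} says that
$\varphi-\varphi(0)$ is additive. For odd $p$ this forces $c_u(p,p)=0$. For $p=2$
it allows $\varphi(w)=(w+1)/2$, which is what the invariant of Rost, Serre and
Tignol gives.
\end{ex}

\section{Odd primes}\label{sec:odd}

In this section $p$ is odd.

\subsection{Divided powers}

By the Merkurjev--Suslin theorem, a class in $H^2(K)$ killed by $m$ can be written
$\frac1m\sum_i(x_i)(y_i)$. Its $j$-th divided power
$$\gamma_j=\frac1m\sum_{|J|=j}\ \prod_{i\in J}(x_i)(y_i)\ \in H^{2j}(K)$$
does not depend on the chosen expression \cite{kahn,vial}. Hence
$\gamma_j\in\Inv^{2j}(\Alg_{n,m})$, and $\gamma_1$ is the Brauer class. Since
$\frac1a(x)(y)=\frac1m(x^{m/a})(y)$, we have
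\begin{equation}\label{eq:gamma}
c_{\gamma_j}(a_1,\dots,a_j)=\frac{m^{j-1}}{a_1\cdots a_j}\ \in C.
\end{equation}

\subsection{End of the computation}

\begin{thm}\label{thm:odd}
Let $p$ be odd and $d>0$. If $d=2j$ and $m^{j-1}<n$, then $\Invb^d(\Alg_{n,m})$ is
cyclic of order $h=\min(m,n/m^{j-1})$, generated by $\gamma_j$. Otherwise it is
zero.

In particular, $\Invb^d(\PGL_n)$ is $\Z/n$ for $d=2$, and zero for all other $d>0$.
\end{thm}

\begin{proof}
By lemma \ref{lem:coeff} we may assume that $d=2j$. Let $u$ be an invariant of
this degree.

Suppose that $j\ge2$, and let $(a,b,a_3,\dots,a_j)$ be a type. Put $e=\min(m,ab)$
and $\theta=1/e$. As $p$ is odd, $\theta$ and $2\theta$ both have order $e$. We
apply proposition \ref{prop:basic} with $\ell=2$ and
$\beta_1=\beta_2=\theta(x_1)(x_2)$. By lemma \ref{lem:square}, it reads
$$c_u(a,b,\dots)-2\,c_u(e,ab/e,\dots)+c_u(e,ab/e,\dots)=0.$$
That is,
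$$c_u(a,b,a_3,\dots,a_j)=c_u(e,ab/e,a_3,\dots,a_j).$$

Here either $e=m$ or $ab/e=1$. So, as long as a type has two entries strictly
between $1$ and $m$, we can decrease the number of such entries without changing
$c_u$. We end with a type containing a $1$, on which $c_u$ vanishes, or with a
permutation of a type $(a,m,\dots,m)$ with $a>1$. For $j=1$, every type is
already of one of these two kinds.

Types of the second kind exist only if $m^{j-1}<n$. So $c_u=0$ unless this
inequality holds. When it does, $a$ divides $h$, and lemma \ref{lem:coeff} gives
$$c_u(a,m,\dots,m)=(h/a)\,c_u(h,m,\dots,m),\qquad h\,c_u(h,m,\dots,m)=0.$$
Therefore $u\mapsto c_u(h,m,\dots,m)$ embeds $\Invb^{2j}(\Alg_{n,m})$ in
$\frac1h\Z/\Z$. By (\ref{eq:gamma}), it sends $\gamma_j$ to $1/h$.
\end{proof}

\section{The prime $2$}\label{sec:two}

In this section $p=2$ and $m=n$.

\subsection{The trace form}

We first extend the invariant of \cite{rst} from $n=4$ to all $n\ge4$. Let $A$ be
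a central simple $K$-algebra of degree $n$, and let $T_A$ be its trace form
$z\mapsto\mathrm{Trd}(z^2)$. Squaring a nonzero $2$-primary Brauer class divides
its index by at least $2$. So $\frac n2[A]$ is the class of a quaternion algebra,
whose norm form we call $N_A$. We put
$$q(A)=T_A-N_A\in W(K).$$

Let us compute this on products of symbols. Every element of $k^\times$ is a
square, so $2=0$ in $W(K)$. Let $a\ge2$, and let $X,Y$ be the standard generators
of $(x,y)_a$. The trace pairs $X^sY^t$ with $X^{-s}Y^{-t}$ only. The monomials
with $s,t\in\{0,a/2\}$ span the Pfister form
$\langle\!\langle x,y\rangle\!\rangle=\langle1,x,y,xy\rangle$, and the others span
hyperbolic planes. Also, the trace form is multiplicative under tensor products,
and that of a matrix algebra of even degree is hyperbolic.

Consequently, if $A$ is a product of symbols of type $(a_1,\dots,a_N)$ with all
$a_i\ge2$, then
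\begin{equation}\label{eq:trace}
q(A)=\begin{cases}
\langle\!\langle x_1,y_1,\dots,x_N,y_N\rangle\!\rangle
 & \text{if } N\ge2 \text{ and } a_1\cdots a_N=n,\\
0 & \text{otherwise.}\end{cases}
\end{equation}
Indeed $N_A$ is hyperbolic unless the type is $(n)$, in which case $N_A$ and $T_A$
are Witt equivalent.

\begin{prop}\label{prop:f4}
Let $n\ge4$. For every $A$ we have $q(A)\in I^4(K)$. The invariant
$f_4(A)=e_4(q(A))\in H^4(K,\Z/2)$, viewed in $H^4(K)$, satisfies
$c_{f_4}(n/2,2)=1/2$.
\end{prop}

\begin{proof}
We use the isomorphisms $e_i:I^i(K)/I^{i+1}(K)\to H^i(K,\Z/2)$ \cite{ovv}. For
$i\le3$ the map $H^i(K,\Z/2)\to H^i(K)$ is injective, by Kummer theory and the
Merkurjev--Suslin theorem.

The form $q(A)$ has even dimension. The invariant $e_1\circ q$ is zero by
(\ref{eq:low}), so $q$ takes its values in $I^2$. By (\ref{eq:low}) again,
$e_2\circ q$ is a multiple of the Brauer class. It vanishes on the generic symbol
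$(x,y)_n$, which has order $n$, so it is zero. Thus $e_3\circ q$ is defined, and it
is zero by (\ref{eq:low}). This proves that $q(A)\in I^4(K)$. The last assertion
follows from (\ref{eq:trace}).
\end{proof}

\subsection{End of the computation}

\begin{thm}\label{thm:two}
Let $p=2$ and $d>0$. The group $\Invb^d(\PGL_n)$ is cyclic of order $n$ for $d=2$,
generated by the Brauer class. It has order $2$ for $d=4$ and $n\ge4$, generated by
$f_4$. It is zero in all other cases.
\end{thm}

\begin{proof}
Odd degrees are covered by lemma \ref{lem:coeff}, and degree $2$ by
(\ref{eq:low}). Let $u$ have degree $2j\ge4$. By lemma \ref{lem:coeff}(a), we need
only consider types whose entries are all at least $2$. There are none if $n=2$,
so we assume $n\ge4$.

\smallskip
\noindent{\em Step 1: $j=2$.} Let $(a,b)$ be such a type, and let
$\beta=\frac1{ab}(x_1)(x_2)$. Lemma \ref{lem:square} gives
$$u(\alpha\pm\beta)=c_u(ab,1)\,\Omega=0,\qquad
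u(\alpha+2\beta)=c_u(ab/2,2)\,\Omega.$$
We apply proposition \ref{prop:basic} to the pairs $(\beta,-\beta)$ and
$(\beta,\beta)$, and obtain
$$2\,c_u(a,b)=0,\qquad c_u(a,b)+c_u(ab/2,2)=0.$$
If $ab<n$, then $c_u(a,b)=2\,c_u(2a,b)=0$. If $ab=n$, then $c_u(a,b)=c_u(n/2,2)$.
So $u\mapsto c_u(n/2,2)$ embeds $\Invb^4(\PGL_n)$ in $\frac12\Z/\Z$. This map is
onto by proposition \ref{prop:f4}.

\smallskip
\noindent{\em Step 2: $j\ge3$.} We use proposition \ref{prop:basic} with $\ell=3$
and
$$\beta_1=\frac1{a_2a_3}(x_2)(x_3),\qquad
\beta_2=\frac1{a_3a_1}(x_3)(x_1),\qquad
\beta_3=\frac1{a_1a_2}(x_1)(x_2).$$
We shall show that $u$ vanishes on $\alpha_I=\alpha+\sum_{i\in I}\beta_i$ for every
nonempty $I$. The proposition then gives $c_u(a_1,\dots,a_j)=0$, which finishes the
proof.

Put $\varepsilon_i=1$ for $i\in I$ and $\varepsilon_i=0$ otherwise. By cyclic
symmetry we may assume that $\varepsilon_3=1$. Let $\Lambda\cong\Z^6$ be the group
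of monomials in $x_1,y_1,x_2,y_2,x_3,y_3$, written additively. Cup product defines
a homomorphism
$$\textstyle\bigwedge^2\Lambda\otimes\Z[\frac12]\to H^2(F)$$
which vanishes on $\bigwedge^2\Lambda$. With $X_s=x_s/a_s$, the part of $\alpha_I$
which involves these six variables is the image of
$$\omega=\sum_{s=1}^3X_s\wedge y_s+\varepsilon_1X_2\wedge X_3
+\varepsilon_2X_3\wedge X_1+X_1\wedge X_2.$$
Expanding the right hand side, one checks that
\begin{align*}
\omega+y_1\wedge y_2={}&(X_1-y_2-\varepsilon_1X_3)\wedge(X_2+y_1-\varepsilon_2X_3)\\
&+X_3\wedge(y_3+\varepsilon_1y_1+\varepsilon_2y_2).
\end{align*}
This element has the same image as $\omega$. Being a sum of two decomposable
elements, it lies in $\bigwedge^2\Lambda'\otimes\Z[\frac12]$ for some direct summand
$\Lambda'$ of $\Lambda$ of rank $4$.

Let $F'\subset F$ be generated over $k$ by the monomials in $\Lambda'$ and by the
$x_i,y_i$ with $i>3$. Then $\alpha_I$ comes from a class $\alpha'\in H^2(F')$. The
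extension $F/F'$ is purely transcendental, so it preserves the index, and
$\alpha'\in\Alg_{n,n}(F')$. Hence $u(\alpha_I)$ is the image of
$u(\alpha')\in H^{2j}(F')$. This group is zero, because $F'$ has transcendence
degree $2j-2$ over $k$.
\end{proof}

\section{Abelian subgroups}\label{sec:abelian}

\subsection{Torsors from abelian subgroups}

We recall why products of symbols correspond to abelian subgroups.

Given a type $(a_1,\dots,a_N)$, take in each $\mathbf{GL}_{a_i}$ the diagonal matrix
of all $a_i$-th roots of unity and the cyclic permutation matrix. By tensor product
we obtain a subgroup $\prod_i(\Z/a_i)^2$ of $\PGL_n$. Its torsors give the products
of symbols of that type.

Conversely, let $S\subset\PGL_n(k)$ be a finite abelian $p$-subgroup. The class in
$H^2(S,k^\times)$ of this projective representation is determined by its commutator
pairing. Choose a symplectic decomposition $\prod_i(\Z/a_i)^2$ of the quotient of
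$S$ by the radical of the pairing. The class is then a sum of cup products of pairs
of characters of orders $a_i$. The irreducible projective representations with this
class have dimension $\prod a_i$, which therefore divides $n$. So every $S$-torsor
gives a product of symbols.

It follows that $\Inv_0(\PGL_n)$ is the kernel of the restriction map
$$\Inv(\PGL_n)\to\prod_S\Inv(S).$$
Theorems \ref{thm:odd} and \ref{thm:two} describe its image.

\subsection{The subgroup $(\Z/p)^{2r}$}

\begin{coro}\label{coro:ry}
Let $S=(\Z/p)^{2r}\subset\PGL_{p^r}$ be the subgroup of type $(p,\dots,p)$, and let
$d\ge3$. There is an invariant of $\PGL_{p^r}$ of degree $d$, with coefficients in
$\Z/p$ or in $C$, whose restriction to $S$ is nonzero, if and only if $p^r=4$ and
$d=4$.

In particular, such an invariant of degree $2r$ exists if and only if $r=1$ or
$p^r=4$.
\end{coro}

\begin{proof}
The invariants of $S$ with coefficients in $\Z/p$ are the combinations of monomials
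in the Kummer classes \cite[\S2.2]{guillot}. By (T) they inject into $\Inv(S)$. So for
the ``only if'' part it is enough to consider coefficients in $C$.

By theorems \ref{thm:odd} and \ref{thm:two}, the only nonzero element of
$\Invb^d(\PGL_{p^r})$ for $d\ge3$ is $f_4$. By (\ref{eq:trace}), its restriction to
$S$ is nonzero exactly when $r=2$. Note that $f_4$ has coefficients in $\Z/2$.
Finally, for $r=1$ the Brauer class is an invariant of degree $2r$ which detects $S$.
\end{proof}

\begin{ex}
Every invariant of $\PGL_8$ of degree at least $3$ vanishes on all tensor products of
three quaternion algebras. On the other hand the divided powers $\gamma_2$ and
$\gamma_3$, which are defined for algebras of exponent $2$ \cite{kahn}, are nonzero on
the generic such product. So neither extends to all algebras of degree $8$.
\end{ex}

\begin{rmk}\label{rmk:general}
Our results cover $\PGL_{nn'}$ for any $n'$ prime to $p$. An algebra of degree $nn'$
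is the tensor product of algebras of degrees $n$ and $n'$. The second factor is split
by an extension of degree prime to $p$, and restriction to such an extension is
injective on $H^*$. So an invariant depends only on the first factor, and
$\Inv(\PGL_{nn'})=\Inv(\PGL_n)$.

Likewise, an invariant over an arbitrary base field of characteristic different from
$p$ gives one over its algebraic closure. Hence, unless $r=1$ or $p^r=4$, there is no
base field containing $\Mu_p$ over which the rule in \S1.2 extends to all algebras of
degree $p^r$.
\end{rmk}

\end{document}
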